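\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\numberwithin{equation}{section}

\newcommand{\e}[1]{\mathbf{E}\left[ #1 \right]}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Repeated Matching Pennies with Few Coins: \\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two players, each holding $r$ fair coins, play Matching Pennies for
$n$ rounds. Budinich and Fortnow proved that a $\gamma$-Nash
equilibrium exists exactly when $r \ge (1-\gamma)n$. Both their proof
and the shorter one by the entropy chain rule rest on an analytic
inequality for the binary entropy function. Can the exact threshold be
found by counting alone?

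We show that it can.
\begin{itemize}
\item The lower bound follows from one double count. Sort the
    opponent's $2^r$ possible plays and link those whose distance is a
    power of two, using two links for neighbors. There are $r2^r$
    links, and each round lost by the majority strategy uses up two of
    them.
\item The proof is self-contained. It uses no entropy, logarithms,
    convexity or potential function, and its only calculation is the
    sum $1+2+\dots+2^{r-1}$.
\end{itemize}
\end{abstract}

\section{Introduction}
Equilibrium theory lets players randomize as often as they please. A
player with a fixed supply of coins cannot do so. If the game lasts
long enough, her early moves give away something about her later ones,
and an attentive opponent can profit from it.

Matching Pennies (Figure~\ref{fig:game}) is the smallest game in which
to measure this effect.
\begin{figure}[h]
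\begin{center}
\begin{tabular}{c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{$H$} & \multicolumn{1}{c}{$T$} \\
\cline{2-3}
$H$ & $1,-1$ & $-1,1$ \\
\cline{2-3}
$T$ & $-1,1$ & $1,-1$ \\
\cline{2-3}
\end{tabular}
\end{center}
\caption{One round of the game. Player 1 picks the row and wins on a match.}
\label{fig:game}
\end{figure}
The main theorem of Budinich and Fortnow \cite[Theorem~3.3]{BF}
measures it exactly: when each player has $r$ coins, the $n$-round game
has a $\gamma$-Nash equilibrium if and only if $r \ge (1-\gamma)n$.
This paper gives a simpler proof of that theorem. Their separate
results on computationally bounded players and on infinite play are not
treated here.

All the difficulty lies in a factor of two. The natural way to exploit
an opponent is to keep track of which outcomes of her coins are still
possible, and to bet on the move that most of them prescribe. Each lost
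round discards at least half of these outcomes, so at most $r$ rounds
are lost. This gives an average payoff of $1-2r/n$, which is useless
once $r \ge n/2$. The theorem needs $1-r/n$, that is, at most $r/2$
lost rounds in expectation.

We obtain this bound by drawing a graph on the opponent's $2^r$ plays,
listed in alphabetical order. The graph depends only on $r$ and has
$r2^r$ edges. We then find two edges for every loss, never using an
edge twice.

\subsubsection*{Related Work}
Budinich and Fortnow \cite{BF} get the factor of two from a potential
function, the payoff so far minus the logarithm of the number of
surviving outcomes. The shortest earlier route we know is the entropy
method of Neyman and Okada \cite{NO99,NO00}; see also Hub\'a\v{c}ek,
Naor and Ullman \cite{HNU}, who extend the results of \cite{BF} to
strategies of low entropy. If $B_1,\dots,B_n$ are the opponent's moves
and $\Ent$ is Shannon entropy, that argument reads
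\[
r \ge \Ent(B_1,\dots,B_n)
  = \sum_{t=1}^n \Ent(B_t \mid B_1,\dots,B_{t-1})
  \ge 2\sum_{t=1}^n \Pr(\text{round $t$ is lost}).
\]
It is brief because each step calls on a separate result: the bound on
the entropy of a function of $r$ bits, the chain rule, and the
inequality $-q\log_2 q-(1-q)\log_2(1-q) \ge 2q$ for $0 \le q \le 1/2$.
The last of these, a consequence of concavity, is also the key step in
\cite{BF}. The count given here takes the place of all three, and of
the notion of entropy itself. It is specific to fair coins, which are
the setting of the theorem, whereas entropy also handles other sources
of randomness.

In learning theory the majority strategy is known as the halving
algorithm (Littlestone \cite{Lit}). The corresponding sharp bound is
$\frac12\log_2 N$ expected mistakes when one of $N$ experts is perfect.
It goes back to Cesa-Bianchi et al.\ \cite{CB}. Karlin and Peres
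\cite[Chapter~18]{KP} attain it by following the majority with a
probability that depends logarithmically on its share, and Br\^anzei
and Peres \cite{BP} find the exact minimax loss by induction.

The combinatorial inequality we need, \eqref{eq:goal} below, is also
known. McIlroy \cite{McI} solves the recurrence
$G(N)=\max_{1 \le i\le N/2}\,(i+G(i)+G(N-i))$, $G(1)=0$, and his
solution has $G(2^r)=r2^{r-1}$. The same function governs the
edge-isoperimetric problem in the cube (Hart \cite{Hart}). Separating
odd from even numbers is a standard device in that subject, as in the
identity $G(2N)=2G(N)+N$, and we use it too.

The contribution of this paper is the proof of \eqref{eq:goal} by
counting links, which we have not seen elsewhere. The majority
strategy, the step from exploitation to equilibria, and the idea of
spending all coins in the opening rounds are taken from \cite{BF}.

\medskip
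Section~\ref{sec:background} fixes the model, Section~\ref{sec:bounds}
contains the whole proof, and Section~\ref{sec:conclusions} closes with
two questions.

\section{Background and Definitions} \label{sec:background}
In each of $n \ge 1$ rounds, players P1 and P2 simultaneously choose
$H$ or $T$, and then see each other's choice. If the choices agree, P1
receives $1$ and P2 receives $-1$. Otherwise the payoffs are reversed.

\begin{definition}[Strategy with $r$ coins]
For an integer $r \ge 0$, a strategy with $r$ coins is a function that
maps a \emph{seed} in $\{0,1\}^r$ and the past moves of both players to
a move. The seed is private and uniformly distributed, and the two
players' seeds are independent. A strategy with no coins is
\emph{deterministic}.
\end{definition}

There is no limit on computation. We write $U(S_1,S_2)$ for the total
payoff of P1 divided by $n$ when the players use $S_1$ and $S_2$. The
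average payoff of P2 is then $-U(S_1,S_2)$.

\begin{definition}[$\gamma$-Nash equilibrium]
The pair $(S_1,S_2)$ is a $\gamma$-Nash equilibrium if all strategies
$S_1'$ and $S_2'$ satisfy
\[
\e{U(S_1',S_2)} - \gamma \;\le\; \e{U(S_1,S_2)} \;\le\; \e{U(S_1,S_2')} + \gamma .
\]
The case $\gamma=0$ is a Nash equilibrium.
\end{definition}

It will not matter whether the deviations $S_i'$ must respect the limit
on coins. The lower bound uses only deterministic deviations, and the
equilibria we construct withstand arbitrary ones.

\section{Counting Bounds} \label{sec:bounds}
We begin with the payoff that can be extracted from an opponent who has
few coins.

\begin{lemma} \label{lemma:exploit}
Against any strategy with $r$ coins, the other player has a
deterministic strategy with expected average payoff at least $1-r/n$.
\end{lemma}

\begin{proof}
In each round, consider the opponent's seeds that are consistent with
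the play so far. Predict the move that most of them make next (say $H$
in a tie), and play the move that beats it.

Against this deterministic strategy, each of the $N=2^r$ seeds produces
a word in $\{H,T\}^n$, the opponent's sequence of moves. Write these
words as $N$ rows in alphabetical order, keeping repetitions. After the
opponent has played a word $w$ of length less than $n$, the consistent
seeds are those whose rows begin with $w$. The next prediction is wrong
for exactly
\[
m_w=\min\bigl(\#\{\text{rows beginning with } wH\},\;
              \#\{\text{rows beginning with } wT\}\bigr)
\]
of them. The expected average payoff is therefore
$1-2\sum_w m_w/(nN)$, and we must show that
\begin{equation} \label{eq:goal}
\sum_w 2m_w \le rN .
\end{equation}

Join two rows by a \emph{link} if their positions differ by one of
$1,2,4,8,\dots$, and give adjacent rows a second link. There are $N-d$
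pairs of rows at distance $d$, so the number of links is
\[
(N-1)+\sum_{j=0}^{r-1}(N-2^j)=rN .
\]

Fix $w$ with $m=m_w>0$. The last $m$ rows beginning with $wH$ and the
first $m$ rows beginning with $wT$ form a block of $2m$ consecutive
rows. Cut this block in two ways: into its upper and lower halves, and
into its odd and even positions. All four parts contain the same number
of linked pairs, because an integer $d$ is a power of two exactly when
$2d$ is. Hence the two cuts separate equally many linked pairs. The
second cut separates just the $2m-1$ adjacent pairs, since $1$ is the
only odd power of two. So the first cut also separates $2m-1$ linked
pairs. Exactly one of these pairs is adjacent, so they carry $2m$
links.

We have found $2m_w$ links that join a row beginning with $wH$ to a row
beginning with $wT$. No link is found for two different words, because
$w$ is the longest common prefix of its ends. This proves
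\eqref{eq:goal}.
\end{proof}

As an illustration, take $m=3$ and number the block $1,\dots,6$. The
six links between its halves are $\{3,4\}$ twice, $\{2,4\}$, $\{3,5\}$,
$\{1,5\}$ and $\{2,6\}$.

Both players have this deviation available, which bounds the quality of
any equilibrium, even when their supplies of coins differ.

\begin{corollary} \label{cor:lower}
If $(S_1,S_2)$ is a $\gamma$-Nash equilibrium and $S_i$ uses $r_i$
coins, then $r_1+r_2 \ge 2(1-\gamma)n$. In particular, there is no Nash
equilibrium with $r_1+r_2<2n$.
\end{corollary}

\begin{proof}
Let $v=\e{U(S_1,S_2)}$. Neither player gains more than $\gamma$ by
switching to the strategy of Lemma~\ref{lemma:exploit}, so
$v+\gamma \ge 1-r_2/n$ and $-v+\gamma \ge 1-r_1/n$. Add the two
inequalities.
\end{proof}

\begin{theorem}[Budinich and Fortnow] \label{thm:main}
Let $\gamma\in[0,1]$, and let each player have $r$ coins. If $r=0$,
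assume that $n$ is even. Then a $\gamma$-Nash equilibrium exists if and
only if $r \ge (1-\gamma)n$.
\end{theorem}

The construction in \cite{BF} takes $r=(1-\gamma)n$ and assumes that
$\gamma n$ is even. We keep this parity assumption only when $r=0$.

\begin{proof}
Necessity is Corollary~\ref{cor:lower} with $r_1=r_2=r$. For
sufficiency we may assume $r \le n$, since spare coins can be ignored.
As $1-r/n \le \gamma$, the next lemma supplies the equilibrium.
\end{proof}

\begin{lemma} \label{lemma:upper}
Suppose that $1 \le r \le n$, or that $r=0$ and $n$ is even. Then there
is a $(1-r/n)$-Nash equilibrium in which each player uses $r$ coins.
\end{lemma}

\begin{proof}
If $r \ge 1$, each player plays her $r$ coins in the first $r$ rounds
and then repeats her last move until the end. In every round the two
moves are independent and uniform. If $r=0$, P1 always plays $H$ and P2
alternates. In both cases the expected payoffs are $0$.

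A player who deviates still earns $0$ in expectation in each of the
first $r$ rounds, where she faces a fair coin independent of her own
seed and of the past. She earns at most $1$ in each of the other $n-r$
rounds. Her expected average payoff is thus at most $1-r/n$.
\end{proof}

Neither side condition of Theorem~\ref{thm:main} can be dropped. If
$r=0$ and $n$ is odd, then one player has a negative payoff and could
instead win every round, so no $\gamma \le 1$ is attainable. The
assumption of equal supplies, also made in \cite{BF}, is needed because
a single player may fall below the threshold. For $n=3$, let P1 play
two fair coins and then $H$, and let P2 always play $H$. The expected
average payoffs are $1/3$ and $-1/3$, and the best responses earn $1$
and $1/3$. This is a $2/3$-Nash equilibrium in which P2 uses no coins.

\section{Conclusions} \label{sec:conclusions}
The exact tradeoff between coins and equilibrium error in repeated
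Matching Pennies follows from counting pairs in a sorted list. The
sharp constant comes from the fact that doubling a distance does not
change whether it is a power of two.

The proof suggests two questions.
\begin{itemize}
\item Is there a similar count for games with more than two actions,
    such as Rock-Paper-Scissors?
\item The count bounds the losses on average over the seeds. Can the
    links also be used to define a randomized strategy that loses at
    most $r/2$ rounds in expectation against every seed, as the
    forecaster in \cite{KP} does?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BP}
S.~Br\^anzei and Y.~Peres.
Online learning with an almost perfect expert.
arXiv:1807.11169, 2018.

\bibitem{BF}
M.~Budinich and L.~Fortnow.
Repeated matching pennies with limited randomness.
In \emph{Proceedings of the 12th ACM Conference on Electronic Commerce},
2011. arXiv:1102.1096.

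\bibitem{CB}
N.~Cesa-Bianchi, Y.~Freund, D.~Haussler, D.~P. Helmbold, R.~E. Schapire
and M.~K. Warmuth.
How to use expert advice.
\emph{Journal of the ACM}, 44:427--485, 1997.

\bibitem{Hart}
S.~Hart.
A note on the edges of the $n$-cube.
\emph{Discrete Mathematics}, 14:157--163, 1976.

\bibitem{HNU}
P.~Hub\'a\v{c}ek, M.~Naor and J.~Ullman.
When can limited randomness be used in repeated games?
arXiv:1507.01191, 2015.

\bibitem{KP}
A.~R. Karlin and Y.~Peres.
\emph{Game Theory, Alive}.
American Mathematical Society, 2017.

\bibitem{Lit}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: a new
linear-threshold algorithm.
\emph{Machine Learning}, 2:285--318, 1988.

\bibitem{McI}
M.~D. McIlroy.
The number of 1's in binary integers: bounds and extremal properties.
\emph{SIAM Journal on Computing}, 3(4):255--261, 1974.

\bibitem{NO99}
A.~Neyman and D.~Okada.
Strategic entropy and complexity in repeated games.
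\emph{Games and Economic Behavior}, 29:191--223, 1999.

\bibitem{NO00}
A.~Neyman and D.~Okada.
Repeated games with bounded entropy.
\emph{Games and Economic Behavior}, 30:228--247, 2000.

\end{thebibliography}

\end{document}
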